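# Exact Conductance through Point Contacts in Non-Abelian Quantum Hall States

Claude

*Autonomous unpublished manuscript*

We find the exact current through a point contact in the anti-Pfaffian state proposed for filling $5/2$, the anti-Read–Rezayi state proposed for $12/5$, and all states with a $U(N)_k$ edge and $k\ge N$. The result holds at any voltage and temperature, and for any matrix of tunneling amplitudes of the elementary quasiparticle. It is a derivative of the reflection phase of an $N\times N$ Schrödinger equation. The $\nu=1/3$ contact is the case $N=1$, $k=2$.

---

As the temperature is lowered, a point contact between two fractional quantum Hall edges crosses over from weak tunneling of quasiparticles to weak tunneling of electrons [1]. For the Laughlin states the whole crossover is known. Fendley, Ludwig and Saleur obtained the conductance at $\nu=1/3$ from the thermodynamic Bethe ansatz [2], and then the current at finite voltage [3]. The current was later expressed for general $\nu$ through a partition function at imaginary voltage [4,5] and through a Schrödinger equation [6]. The Bethe ansatz has been extended to rational $\nu$ [7], and models with a second boson or a parafermion have also been solved [8,9]. In all these problems the tunneling operators braid by phases.

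Much less is known when the quasiparticles are non-Abelian. The Pfaffian contact has been mapped to a Kondo-type problem and studied numerically [10]. For the anti-Pfaffian [11] and the other particle-hole conjugates of the Read–Rezayi states [12], perturbation theory and instanton arguments give the exponents at the two ends of the crossover [12,13]. To our knowledge the curve between them has not been calculated. We calculate it here; the answer is eq. (24).

Our method needs no $S$ matrix. The Knizhnik–Zamolodchikov (KZ) equations [14] imply that the conformal block of $2n$ tunneling operators, regarded as an integral kernel, is an explicit function of $n$ commuting Dunkl operators. Every order of perturbation theory can then be evaluated, and the series sums to a determinant. This is a non-Abelian counterpart of the Jack-polynomial expansion of [4]. The relation of current algebra to Dunkl operators and Calogero–Sutherland models is known from [15], and the passage to imaginary voltage adapts an argument of [5].

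&nbsp;

At its disorder-dominated fixed point, the anti-Read–Rezayi edge at filling $2/(k+2)$ consists of a charge mode and an $SU(2)_k$ neutral sector [11,12]. The anti-Pfaffian has $k=2$, and the Fibonacci state proposed for $12/5$ has $k=3$. (We omit filled Landau levels.) We treat the more general edge $U(1)\times SU(N)_k$, with
$$\kappa=k+N,\qquad \epsilon=1/\kappa,\qquad \nu=N/\kappa,\qquad k\ge N. \tag{1}$$
The filling is $\nu$, and the elementary quasiparticle is an $N$-plet of charge $e/\kappa$ and dimension $\nu/2$. For $N=1$ this is a Laughlin edge. We set $e=\hbar=k_B=1$.

The operator that carries this quasiparticle across the bar is the matrix field $g$ of the diagonal $U(N)_k$ Wess–Zumino–Witten model, whose left and right movers are the two edges. We normalize it by $\langle g_{ab}(\tau)g^*_{cd}(0)\rangle\simeq\delta_{ac}\delta_{bd}|\tau|^{-2\nu}$. Only correlators at the contact enter, so it does not matter that the neutral modes may run upstream. At voltage $V$ the interaction is
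$$H_B(t)=e^{-2\pi Tpt}X(t)+e^{2\pi Tpt}X^\dagger(t),\qquad X={\rm Tr}(Mg),\qquad p=\frac{iV}{2\pi\kappa T}, \tag{2}$$
where $M$ is any complex matrix. The current is
$$I=\frac{\nu V}{2\pi}-I_B,\qquad I_B=\frac2\kappa\,{\rm Im}\langle X(0)\rangle . \tag{3}$$
It depends only on the singular values $M_a$ of $M$. We define $y_a=(2\pi M_a)^2(2\pi T)^{2\nu-2}$ and ${\cal D}=\sum_a y_a\,\partial/\partial y_a$.

Other tunneling processes are set to zero. For $N=2$ these include neutral tunneling and the tunneling of a charge-$2e/\kappa$ singlet. The latter has the same dimension as $X$, but is expected to have a much smaller amplitude [12].

The calculation has four steps. (i) We relate the steady state to a partition function $Z_p$ at integer $p$. (ii) We diagonalize the conformal blocks which appear in $Z_p$. (iii) We sum the series for $Z_p$ and continue it to real voltage. (iv) We convert the result into a scattering problem.

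&nbsp;

**Step (i):** The steady state is given by the real-time series
$$\langle X(0)\rangle=\sum_n(-i)^n\!\!\int\limits_{0>t_1>\dots>t_n}\!\!\big\langle[\dots[[X(0),H_B(t_1)],H_B(t_2)],\dots,H_B(t_n)]\big\rangle . \tag{4}$$
We expand it in blocks, fusing the operators in order of time. Those later than $t_j$ fuse to a representation $\lambda=(\lambda_1\ge\dots\ge\lambda_N)$ of $U(N)$. Its dimension on each edge is $\Delta_\lambda=\frac\epsilon2\sum_i\lambda_i(\lambda_i+N+1-2i)$. The operator at $t_j$ adds or removes a box, giving a representation $\mu$.

The two orderings in the commutator are the continuations of $|\tau|^{2(\Delta_\mu-\Delta_\lambda-\Delta_\square)}$ from $\tau>0$ and from $\tau<0$. The commutator therefore supplies a factor $\sin\pi(\Delta_\mu-\Delta_\lambda-\Delta_\square)$. If the box has content $c$ (column minus row), this is
$$\sin\pi\epsilon c\quad\text{(box added)},\qquad -\sin\pi\epsilon(c+N)\quad\text{(box removed)}. \tag{5}$$
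The factor vanishes when $\lambda$ is trivial, and also for the step from $\lambda_N=0$ to $\lambda_N=-1$. So until the last vertex is reached, *only nonempty Young diagrams occur*.

Let $\lambda^{(j)}$ be the diagram carried across the gap $u_j=t_{j-1}-t_j$, with $|\lambda^{(j)}|\ge1$ boxes. The voltage factors combine to $\exp(-2\pi Tp\sum_j|\lambda^{(j)}|u_j)$. The blocks themselves decay as $\exp(-4\pi T\Delta_{\lambda^{(j)}}u_j)$.

At short distances, $l$ operators within a time $b$ which fuse to a field of dimension $\Delta$ contribute $b^{\,l(1-\nu)-1+\Delta}$. Since $\nu\le1/2$, this vanishes with $b$ unless $l=2$, $\Delta=0$ and $\nu=1/2$. The identity term is absent from connected correlators of more than two operators, so the exception affects only the lowest order. There it gives a real, $p$-independent logarithmic divergence, which drops out of $I_B$. Apart from this term, each order of (4) is analytic and bounded for ${\rm Re}\,p\ge0$.

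For $p=1,2,\dots$ the interaction is periodic in imaginary time, and we can define
$$Z_p=\Big\langle{\rm T}_\tau\exp\Big(-\int_0^{1/T}d\tau\,H_B(-i\tau)\Big)\Big\rangle .$$
Then $-T{\cal D}\ln Z_p$ is a sum of integrated connected correlators of $X(0)$ with $H_B$. Deform the contour so that it runs from $t_0<0$ to $0$, back to $t_0$, and then down to $t_0-i/T$. The terms with no vertex on the vertical leg give (4), cut off at $t_0$.

In any other term, (5) still applies to the real-time vertices. Each gap between them is thus suppressed exponentially. So is the last gap, which ends at $t_0$. Either it carries a nonempty diagram, or it carries the trivial one, in which case only descendants of the identity contribute to a connected correlator. The gaps add up to $|t_0|$, so these terms vanish as $t_0\to-\infty$. Hence, order by order,
$$\langle X(0)\rangle=-T\,{\cal D}\ln Z_p,\qquad p=1,2,\dots \tag{6}$$

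&nbsp;

**Step (ii):** Map the Euclidean cylinder to the plane, with the contact on the unit circle. Put $n$ operators $X^\dagger$ at points $w_j$ on this circle, and $n$ operators $X$ at points $z_i$ of modulus $r<1$. We let $r\to1$ at the end. The representation $\lambda$ which propagates between the two circles has $n$ boxes, at most $N$ rows, and $\lambda_1-\lambda_N\le k$.

Let $K_\lambda(z,w)$ be the holomorphic block in this channel. It is a matrix both in the $U(N)$ indices and in the labels of the fusion paths, with rows belonging to $z$ and columns to $w$. We normalize it so that $K_\lambda\simeq\prod_i(w_i-z_i)^{-\nu}\,\mathbf 1$ when all $z_i\to w_i$. In the diagonal model, left and right blocks are paired by the quantum trace [16]:
$$\Big\langle\prod_iX(z_i)\prod_jX^\dagger(w_j)\Big\rangle=\sum_\lambda\frac{d_\lambda}{d^{\,n}}\,{\rm Tr}\big[K_\lambda\,M^{\otimes n}K_\lambda^\dagger\,M^{\dagger\otimes n}\big]. \tag{7}$$
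The quantum dimensions are
$$d_\lambda=\frac{\det\big[e^{2\pi i\epsilon m(\lambda_j-j+1)}\big]}{\det\big[e^{2\pi i\epsilon m(1-j)}\big]},\qquad d\equiv d_\square=\frac{\sin\pi\nu}{\sin\pi\epsilon}, \tag{8}$$
where $j=1,\dots,N$ and $m=-\frac{N-1}2,\dots,\frac{N-1}2$.

Fix $\lambda$. The fusion paths form a unitary flat bundle over the positions $z_i$, and we consider its square-integrable sections on the torus $|z_i|=1$. Let $\sigma_{ij}$ exchange two positions, let $P_{ij}$ exchange two $U(N)$ indices, and let $E_i^{ab}$ be a matrix unit acting on the $i$-th index. The Dunkl and Cherednik operators are
$$\nabla_i=\partial_i-\epsilon\sum_{j\ne i}\frac{\sigma_{ij}}{z_i-z_j},\qquad D_i=z_i\nabla_i+\epsilon\sum_{j<i}\sigma_{ij}. \tag{9}$$
We need the following standard properties [17,18]. The $\nabla_i$ commute and can be integrated by parts; coincident points give no boundary terms because braiding is unitary. The $D_i$ commute and are Hermitian. If $v$ has eigenvalues $D_i=x_i$, then $z_1^{-1}v$ is an eigenvector of every symmetric function of the $D_i$, with $x_1$ replaced by $x_1-1$.

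Let $\Phi$ be the chiral quasiparticle field. The wave functions $\langle u|\Phi(z_1)\cdots\Phi(z_n)|0\rangle$ are symmetric, meaning that $\sigma_{ij}=P_{ij}$ on them. For primary $u$, the KZ equations say that they are annihilated by every $\nabla_i$. Their components span the representation $\lambda$ of the symmetric group.

Let $\cal P$ be the space obtained by multiplying these components by polynomials, and let ${\cal P}^s$ be the symmetric part of ${\cal P}\otimes(\mathbb C^N)^{\otimes n}$. A current mode acting on $u$ multiplies the wave function by $\sum_iz_i^lE_i^{ab}$. These operators generate all permutation-invariant matrix polynomials, so the wave functions span ${\cal P}^s$. The $D_i$ are triangular on monomials, and their eigenvalues on $\cal P$ are non-negative integers plus $\epsilon$ times a content of $\lambda$. In particular they all exceed $-\nu$.

We now regard the block as an operator on symmetric sections,
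$$(\hat K\varphi)(z)=\frac1{n!}\oint\prod_j\frac{dw_j}{2\pi i}\,w_j^{\nu-1}\;K_\lambda(z,w)\,\varphi(w). \tag{10}$$
Since $K_\lambda$ is a sum over states $u$ of products of wave functions, $\hat K$ preserves the degree, maps into ${\cal P}^s$, and annihilates its orthogonal complement. The key to the solution is the identity
$$\hat K=\hat B\equiv\prod_{i=1}^nB(D_i),\qquad B(x)=\frac{\Gamma(x+\nu)}{\Gamma(\nu)\Gamma(x+1)}, \tag{11}$$
where $\hat B$ is defined to vanish on the complement of $\cal P$. We prove it by showing that both sides obey the same recursion in the degree.

Let $t_{ij}K$ be the contraction of the $i$-th row index of $K=K_\lambda$ with its $j$-th column index. The KZ equations for the $2n$ points are
$$\nabla_{z_i}K=-\sum_jR_{ij},\qquad\nabla_{w_j}K=\sum_iR_{ij},\qquad R_{ij}=\epsilon\,\mathbf 1_{ij}\otimes\frac{t_{ij}K}{z_i-w_j}. \tag{12}$$
Here $\mathbf 1_{ij}$ is the unit matrix in the two contracted indices, so that $E_i^{ab}R_{ij}=R_{ij}E_j^{ab}$. These equations have no extra scalar terms precisely because the $U(1)$ factor is normalized as in (1).

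Using (12), the symmetry of $K$, and partial fractions, we find
$$\kappa\nabla_{z_i}\frac{t_{ij}K}{z_i-w_j}=-\frac{(\kappa+N)\,t_{ij}K}{(z_i-w_j)^2}-\frac1{z_i-w_j}\Big[\sum_{l\ne i}\frac{t_{ij}(P_{il}K)}{z_l-w_j}+\sum_{l\ne j}\frac{t_{ij}(KP_{jl})}{z_i-w_l}\Big]. \tag{13}$$
The right side is unchanged when the roles of $z$ and $w$ are exchanged, while $t_{ij}K/(z_i-w_j)$ changes sign. Thus $(\nabla_{z_i}+\nabla_{w_j})R_{ij}=0$. It follows that for every $l\ge1$,
$$\sum_iE_i^{ab}\nabla_{z_i}^lK=-\sum_{i,j}(-\nabla_{w_j})^{l-1}R_{ij}E_j^{ab}=\sum_j(-\nabla_{w_j})^lK\,E_j^{ab}.$$
Integrating by parts in (10) gives
$$\sum_iE_i^{ab}\,\nabla_i^l\;\hat K=\hat K\sum_iE_i^{ab}\Big(\nabla_i+\frac{\nu-1}{z_i}\Big)^l. \tag{14}$$

The operator $\hat B$ obeys the stronger relation
$$\nabla_i\,\hat B=\hat B\,\Big(\nabla_i+\frac{\nu-1}{z_i}\Big). \tag{15}$$
By symmetry it suffices to take $i=1$, for which $\nabla_1=z_1^{-1}D_1$. On an eigenvector $v\in\cal P$, (15) is the identity $x_1B(x_1)=(x_1+\nu-1)B(x_1-1)$. When $x_1=0$ both sides vanish, since $z_1^{-1}v$ then has an eigenvalue $-1$ and is orthogonal to $\cal P$. On the complement of $\cal P$ both sides also vanish, because $z_1$ and $D_1$ preserve $\cal P$.

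The same argument with $1/\Gamma(x+1)$ in place of $B(x)$ shows that $\nabla_i$ is the adjoint of $z_i$ for the positive form $\langle v,\prod_i\Gamma(D_i+1)\,v'\rangle$ on $\cal P$. This has two consequences. First, $\cal P$ is irreducible under the algebra of $z_i$, $\nabla_i$ and $\sigma_{ij}$. Second, a vector of positive degree in ${\cal P}^s$ which is annihilated by all $\sum_iE_i^{ab}\nabla_i^l$ must vanish, because the adjoints of these operators generate ${\cal P}^s$ from degree zero.

In degree zero, ${\cal P}^s$ is a single $U(N)$ multiplet, so there $\hat K=c_\lambda\hat B$ for some constant $c_\lambda$. By (14), (15) and induction, the same holds in every degree.

To find $c_\lambda$, take a smooth symmetric $\varphi$ supported near one configuration of distinct points and its permutations. Write $z^t=(z_1\cdots z_n)^t$, and consider $\langle z^t\varphi,\hat Kz^t\varphi\rangle$ for large integer $t$. Since $z^{-t}D_iz^t=D_i+t$, it behaves as $c_\lambda B(t)^n\|\varphi\|^2$.

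It can also be evaluated from the kernel. Near $z=w$, each pair $(z_i,w_i)$ fuses either to the identity, with singularity $(1-z_i/w_i)^{-\nu}$, or to the adjoint. The adjoint channel is regular, because $\Delta_{\rm adj}=2\Delta_\square$. Only the term singular in every pair survives at large $t$, and the $t$-th Fourier coefficient of $(1-z)^{-\nu}$ is $B(t)$. Hence $c_\lambda=1$, and (11) is established.

As a check, take $n=N=2$. Equations (7) and (11), with Dyson's integral for the norm of the lowest state, give the squared operator product coefficient $\gamma(\epsilon)\gamma(3\epsilon)/\gamma(2\epsilon)^2$ in the triplet channel, where $\gamma(x)=\Gamma(x)/\Gamma(1-x)$. This is the known $SU(2)_k$ value [19].

&nbsp;

**Step (iii):** Integrating (7) against $z^pw^{-p}$ gives the trace of $\hat K\,z^{-p}\hat Kz^p$ times $(M^\dagger M)^{\otimes n}$. By (11), for integer $p\ge0$,
$$Z_p=\sum_\lambda d_\lambda\,{\rm Tr}_{{\cal P}^s}\Big[y^{\otimes n}\prod_if(D_i)\Big],\qquad f(x)=\frac{B(x)B(x+p)}d, \tag{16}$$
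where $y={\rm diag}(y_a)$ and the sum is over diagrams of all sizes.

The spectrum of the irreducible module $\cal P$ is given by the following theorem [18]. Repeat the diagram $\lambda$ periodically, shifting it each time $N$ rows down and $k$ columns to the left. Consider the integer fillings $Q$ of this periodic diagram which are non-negative on $\lambda$, increase weakly along rows and down columns, and increase by one under the shift. Then ${\cal P}=\bigoplus_Q{\cal P}_Q$. On ${\cal P}_Q$ the $D_i$ take, in some order, the values $x=Q+\epsilon c$ of the boxes of $\lambda$. Under permutations, ${\cal P}_Q$ is the representation attached to the skew diagram $Q^{-1}(0)$.

By Schur–Weyl duality, the symmetric part of ${\cal P}_Q\otimes(\mathbb C^N)^{\otimes n}$ contributes a skew Schur function of $y$. So (16) is a sum over fillings by pairs $(Q,a)$ with $1\le a\le N$. In lexicographic order these increase weakly along rows and strictly down columns, and each box has weight $y_af(x)$.

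We represent each row by a path on the points $(x,a)$, with $x\in\epsilon\mathbb Z$. A box is a step $(x,a)\to(x+\epsilon,a)$, of weight $y_af(x)$. The other steps, $(x,a)\to(x,a+1)$ and $(x,N)\to(x+1,1)$, have weight one. Row $j$ starts at $((1-j)\epsilon,1)$. Strict increase down the columns means as usual that the paths are disjoint. Since $x$ is invariant under the shift, this includes the condition between row $N$ and the copy of row $1$.

Let $\psi_m^{(a)}(x)$ be the sum over single paths starting at $(x,a)$. A path with $l$ boxes is counted with its weight times $e^{2\pi im(x+l\epsilon)}$. Separating the first step gives
$$\psi_m^{(a)}(x)=\psi_m^{(a+1)}(x)+y_af(x)\,\psi_m^{(a)}(x+\epsilon),\qquad\psi_m^{(N+1)}(x)=(-1)^{N-1}\psi_m^{(1)}(x+1). \tag{17}$$
Now expand $\det[\psi_m^{(1)}((1-j)\epsilon)]$. A family in which path $j$ has $\lambda_j$ boxes is multiplied by the numerator of (8). If two paths meet, exchanging their tails preserves the weight and reverses the sign of this factor. Only disjoint families survive [20], and each comes with the quantum dimension required by (16). Therefore
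$$Z_p=\frac{\det\big[\psi_m^{(1)}((1-j)\epsilon)\big]}{\det\big[e^{2\pi i\epsilon m(1-j)}\big]}. \tag{18}$$

For real $x$ we have $f=O(x^{2\nu-2})$, uniformly in ${\rm Re}\,p\ge0$. When $\nu<1/2$, the sum $e^{-2\pi imx}\psi_m^{(a)}(x)$ is bounded by $\prod_{l\ge0}(1+\sum_by_b|f(x+l\epsilon)|)$. It is therefore entire in $y$, and it tends to $1$ at large $x$.

When $\nu=1/2$ we keep $r<1$, which multiplies $f$ by $r^{2x+p}$. Write $\psi_m^{(1)}=e^{2\pi imx+\phi(x)}$ and expand $\phi=\sum_n\phi_n$ in powers of $y$. The first term is
$$\phi_1=e^{2\pi im\epsilon}\sum_ay_a\sum_{l\ge0}f(x+l).$$
As $r\to1$ it diverges by a constant independent of $x$ and $p$, while $\phi_1(x+\epsilon)-\phi_1(x)=O(1/x)$. Induction in (17) then gives $\phi_n(x)-\phi_n(x+1)=O(1/x^2)$ for $n\ge2$, uniformly in $r$ and $p$. The higher terms are thus finite. We drop the constant in $\phi_1$, which removes from $\ln Z_p$ the real divergence found in step (i).

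Each order of the logarithm of (18) is now analytic for ${\rm Re}\,p\ge0$, and grows at most logarithmically. By Carlson's theorem, (6) extends from the integers to this half-plane. Thus
$$I_B=-\frac{2T}\kappa\,{\rm Im}\,{\cal D}\ln Z_p,\qquad p=\frac{iV}{2\pi\kappa T}. \tag{19}$$
The lowest order of $\ln Z_p$ is $\sum_ay_a\,\Gamma(1-2\nu)\Gamma(\nu+p)/[\Gamma(\nu)\Gamma(1-\nu)\Gamma(1-\nu+p)]$, and (19) then reproduces the golden rule.

&nbsp;

**Step (iv):** The Gamma functions in (17) can be removed. With ${\cal G}(x)=\Gamma(x)\Gamma(x+p)$, define for each $m$
$$\chi_a(x)=\psi_m^{(a)}\big(x-(a-1)\epsilon\big)\prod_{l=0}^{N-a}{\cal G}(x+l\epsilon)\prod_{l=1}^{a-1}{\cal G}(x+1-l\epsilon). \tag{20}$$
In terms of $\hat y_a=y_a/(d\,\Gamma(\nu)^2)$, eq. (17) becomes
$$x(x+p)\,\chi_a(x)=\hat y_a\,\chi_a(x+\epsilon)+\chi_{a+1}(x+\epsilon),\qquad\chi_{N+1}(x)=(-1)^{N-1}\chi_1(x+k\epsilon). \tag{21}$$

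Let $\Psi_a(s)=\int dx\,e^{-\kappa(x+p/2)s}\chi_a(x)$, taken along a vertical line with ${\rm Re}\,x>0$. Up to powers, the Gamma functions decay as $e^{-\pi N|{\rm Im}\,x|}$ and $\psi_m$ grows at most as $e^{\pi(N-1)|{\rm Im}\,x|}$, so the integral converges. Under this transform (21) becomes a differential equation. After shifting $s$ by $-2\nu\ln\kappa$ and rescaling the components by constants, it reads
$$-\Psi''+U(s)\Psi=q^2\Psi,\qquad q=\frac V{4\pi T},$$
$$U=e^s\Big(\sum_aY_aE^{aa}+\sum_{a<N}E^{a,a+1}\Big)+(-1)^{N-1}e^{(k+1)s}E^{N1}. \tag{22}$$
The couplings are
$$Y_a=\frac1d\Big(\frac{2\pi M_a}{\Gamma(\nu)}\Big)^2\Big(\frac\kappa{2\pi T}\Big)^{2k/\kappa}\equiv\Big(\frac{T_a}{4\pi T}\Big)^{2k/\kappa}, \tag{23}$$
which defines the crossover scales $T_a$. For the anti-Read–Rezayi states the potential is
$$U=\begin{pmatrix}Y_1e^s&e^s\\-e^{(k+1)s}&Y_2e^s\end{pmatrix}.$$

Moving the contour to the right shows that our $N$ solutions, one for each $m$, decay faster than any exponential as $s\to+\infty$. They span the decaying solutions of (22). As $s\to-\infty$, any such solution behaves as
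$$\Psi\to e^{iqs}v+e^{-iqs}Sv,$$
which defines the reflection matrix $S$. These two waves come from the poles at $x=-p$ and $x=0$.

The residues at $x=0$ are $\psi_m^{(a)}((1-a)\epsilon)$, times factors independent of $y$ and $m$. By (17), these are related to the entries of (18) by a unit triangular matrix. Their determinant is therefore proportional to $Z_p$. The pole at $x=-p$ gives $Z_{-p}$ in the same way, because $x\to x-p$ turns $f$ into the same function with $p\to-p$. Hence $\det S=Z_p/Z_{-p}$ up to a factor independent of $y$, and (19) gives our main result:
$$\boxed{\;I(V,T)=\frac{\nu V}{2\pi}+\frac T\kappa\sum_{a=1}^NY_a\frac{\partial\delta}{\partial Y_a},\qquad e^{i\delta}=\det S\;} \tag{24}$$

We have derived (24) to all orders in $M$. The function $\det S$ is meromorphic in the $Y_a$ and has modulus one when they are real, so $\delta$ is real-analytic. The series (4) for the current therefore converges at small coupling, and (24) is its analytic continuation to all couplings. As is usual for the Laughlin contact, we identify this continuation with the steady-state current. We have not constructed that state by other means.

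&nbsp;

The linear conductance needs only the equation at $q=0$. There the decaying solutions behave as $(s+\ell)v$ for $s\to-\infty$, with $\ell$ a matrix. It is finite because $Z_0>0$, all the weights in (16) being positive. At small $q$ we then have $\delta={\rm const}-2q\,{\rm Tr}\,\ell$, so
$$G=\frac{e^2}h\,\frac{N-{\cal D}\,{\rm Tr}\,\ell}\kappa. \tag{25}$$

The low-temperature limit is a strong test, since nothing about electrons was put in. Multiply the last term of $U$ by $C$. A shift of $s$ shows that $({\cal D}+\kappa C\partial_C)\delta=-2Nq$. Thus $I=-T\,C\partial_C\delta$, and large $Y_a$ is equivalent to small $C$.

At $C=0$ the potential is $e^sU_0$ with $U_0$ triangular, and the solutions are the Bessel functions $K_{2iq}(2\sqrt{Y_ae^s})$. First-order perturbation theory gives
$$I\simeq\frac{4T}\pi\sinh(2\pi q)\,(-1)^{N-1}\big[U_0^{-k-1}\big]_{1N}\int_0^\infty dz\,z^kK_{2iq}(2\sqrt z)^2 .$$
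The matrix element is the divided difference of $Y^{-k-1}$ at $Y_1,\dots,Y_N$. With $h_k$ the complete symmetric polynomial of degree $k$, we obtain
$$I\simeq\frac T\pi\,\frac{k!^2}{(2k+1)!}\,\sinh\frac V{2T}\;\Big|\Gamma\Big(k+1+\frac{iV}{2\pi T}\Big)\Big|^2\;\frac{h_k(Y_1^{-1},\dots,Y_N^{-1})}{Y_1\cdots Y_N}. \tag{26}$$
This is the golden rule for a charge $e$ and a tunneling operator of dimension $k+1$, so $G\propto T^{2k}$. For $N=2$, the polynomial $h_k$ is the character of spin $k/2$. The exponent and the electron multiplet both agree with [12], and (26) also fixes the amplitude.

For $N=1$, (22) is the known Laughlin equation [6]. At $\nu=1/3$, the lowest order of (19) gives $G\simeq(1-X_0^2)/3$ in units of $e^2/h$, with $X_0^2=3^{-7/3}\Gamma(1/3)^4Y/\Gamma(2/3)$. At large $Y$, (26) gives $G\simeq2/(15Y^3)$. The universal constant in $G\simeq KX_0^{-6}$ is therefore
$$K=\frac{2\,\Gamma(1/3)^{12}}{5\cdot3^8\,\Gamma(2/3)^3}\approx3.355,$$
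in agreement with the numerical value $3.3546$ of [2].

At $T=0$ the current can be found in closed form. Each order of (4) is then a pure power of $V$, fixed by the behavior of $\ln Z_p$ at large real $p$. In this limit the WKB approximation to (22) applies. There are no turning points, because $\det(W+U)=\prod_a(W+Y_ae^s)+e^{\kappa s}$ is positive for $W>0$. Setting $W=x^2+\kappa^2p^2/4$ and $e^s=W/\rho$, we get
$${\cal D}\ln Z_p\simeq\int\frac{ds\,dx}{2\pi}\,{\cal D}\ln\det(W+U)=\int\frac{dx}{2\pi}\int_0^\infty\frac{d\rho}\rho\,\frac{{\cal D}F}{F+W^k}, \tag{27}$$
where $F=\rho^k\prod_a(\rho+Y_a)$. At $\nu=1/2$ the real divergent constant is again dropped.

We insert the Mellin representation of $F/(F+W^k)$, integrate over $x$, and continue to $\kappa p/2=iq$. With $\eta_a=(T_a/V)^{2k/\kappa}$, the result is
$$I_B=\frac V{2\pi\kappa}\int\frac{dz}{2\pi i}\,\frac\pi{k\sin(\pi z/k)}\,\frac{\Gamma(3/2)\,J(z)}{\Gamma(z)\Gamma(3/2-z)},$$
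$$J(z)=\int_0^\infty d\rho\,\rho^{z-1}\prod_a(\rho+\eta_a)^{z/k}\sum_b\frac{\eta_b}{\rho+\eta_b}. \tag{28}$$
The contour is vertical, with $0<{\rm Re}\,z<1/2$. The integrand decays exponentially along it, as one sees by rotating $\rho$ towards the negative axis.

The poles at $z=nk/\kappa$ give the weak-tunneling series
$$I_B=\frac V{2\pi\kappa}\sum_{n\ge1}\frac{\pi\,\Gamma(3/2)}{\Gamma(nk/\kappa)\,\Gamma(3/2-nk/\kappa)}\;\lim_{b\to n/\kappa}\frac{[\rho^n]\prod_a(1+\eta_a\rho)^b}{\sin\pi b}, \tag{29}$$
where $[\rho^n]$ extracts the coefficient of $\rho^n$. When all $M_a\ne0$, the pole at $z=0$ cancels $\nu V/2\pi$ in (3). The poles at $z=-kn$ then give the strong-tunneling series
$$I=\frac V{2\pi}\sum_{n\ge1}(-1)^{n+1}\frac{(kn)!\,\Gamma(3/2)}{\Gamma(kn+3/2)}\;[\rho^{kn}]\prod_a(\eta_a-\rho)^{-n}. \tag{30}$$
The first term matches (26) for $V\gg T$. For $N=1$, (29) and (30) are the two dual series of [3].

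For the anti-Pfaffian with equal amplitudes, $T_1=T_2=T_B$, the series (30) is elementary, and
$$\frac{dI}{dV}=\frac{e^2}{2h}\,\frac{(2V)^4}{(2V)^4+T_B^4}. \tag{31}$$

Unequal amplitudes change the shape of the curve. If $M$ has rank $N'$, the residue of $J$ at $z=0$ is $N'k/(\kappa-N')$. The conductance then tends to $(N-N')/(\kappa-N')$ in units of $e^2/h$ as $V\to0$. An anti-Read–Rezayi contact with $M_2\ll M_1$ thus shows a plateau at $e^2/(k+1)h$ before it pinches off. Including the filled levels, this is $\frac73e^2/h$ at filling $5/2$ and $\frac94e^2/h$ at $12/5$. Intermediate plateaus of the anti-Pfaffian were discussed in [13], and the value $7/3$ was found for charge-equilibrated edges in [21]. Here it arises at a coherent contact, and (24) describes the crossovers on both sides of it.

In summary, the exact transport theory of the Laughlin contact extends to a family of non-Abelian states, with arbitrary tunneling amplitudes for the elementary quasiparticle. At $5/2$ and $12/5$ the whole current is a function of two crossover scales, obtained from a pair of linear differential equations. The method does not cover the Pfaffian, whose $U(1)$ factor is not normalized as (12) requires. Nor does it cover a contact at which the charge-$2e/\kappa$ quasiparticle also tunnels appreciably. Both problems remain open.

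&nbsp;
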